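# Convex d-polytopes with at most d flag orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every d ≥ 4 we classify the convex d-polytopes with at most d flag orbits, both under Euclidean symmetries and under combinatorial automorphisms. Each is a Wythoff polytope or the dual of one, and this fails for d+1 orbits. It follows that a convex polytope with exactly k ≥ 2 flag orbits has dimension at most max(8, k+2), and we find the exact maximal dimension for every k. We also obtain the sharp bound for tilings in dimensions at least 9.

## 1. Introduction

For a convex polytope P, let g(P) be the number of flag orbits of its Euclidean symmetry group, and c(P) the number of flag orbits of its combinatorial automorphism group Aut P. Then c(P) divides g(P). The best previous results known to me are these.

- McMullen [8] proved that if c(P) = 1, then P is isomorphic to a regular polytope.
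- Matteo classified the polytopes with g(P) = 2 [4] and those with c(P) = 2 [5]. They have dimension at most 3.
- Matteo's thesis [6] classifies the polytopes with g(P) = 3. They have dimension at most 8. (I quote the thesis from memory. No proof below depends on it.)

These results raise the question whether, for every k ≥ 2, convex k-orbit polytopes exist in only finitely many dimensions. See [1] for a survey of problems on k-orbit polytopes. I know of no earlier answer for any k ≥ 4 in the geometric setting, or any k ≥ 3 in the combinatorial setting. We answer the question for all k in both.

**Theorem 1.** Let P be a convex d-polytope, d ≥ 4.

(a) c(P) ≤ d if and only if P or its dual is isomorphic to a polytope in the table.

(b) g(P) ≤ d if and only if P is similar to a polytope in the table, or to its polar about its centre.

| Polytope | Dimension | k |
|---|---|---|
| regular polytope | any | 1 |
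| product of two congruent regular polygons | 4 | 3 |
| bitruncated simplex or 24-cell | 4 | 3 |
| runcinated simplex or 24-cell | 4 | 4 |
| birectified simplex | 5 | 3 |
| 2₂₁ and 1₂₂; 3₂₁; 4₂₁ | 6; 7; 8 | 3 |
| 2₃₁ | 7 | 4 |
| 2₄₁ | 8 | 5 |
| demicube | d ≥ 5 | d−2 |
| rectified regular polytope | any | d−1 |
| truncated regular polytope; right prism over a regular polytope | any | d |

All edges have equal length, except in the last row, where the two edge lengths are arbitrary. The number k counts the flag orbits of the group used in the construction, so it is a multiple of g.

The threshold d is sharp. A right pyramid over a (d−1)-cube has d+1 flag orbits. It is neither vertex-transitive nor facet-transitive, so neither it nor its dual is a Wythoff polytope.

**Corollary 2.** The following hold for g and for c, with "regular" understood in the corresponding sense.

(a) The least number of flag orbits of a non-regular convex d-polytope is 3 for 4 ≤ d ≤ 8, and d−2 for d ≥ 9. For d ≥ 9, only the demicube and its dual attain it.

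(b) The largest dimension of a convex polytope with exactly k flag orbits is 3, 8, 7, 8 for k = 2, 3, 4, 5 respectively, and k+2 for every k ≥ 6.

**Corollary 3.** For n ≥ 9, every locally finite face-to-face tiling of ℝⁿ by convex polytopes, other than the regular cubic tiling, has at least n−1 flag orbits under its symmetry group. The bound is attained.

**Method.** The starting point is the technique of Cutler and Schulte [2] for regular polyhedra of index two. They place the symmetry group with index two in a combinatorial group, so that all automorphisms of odd order are symmetries, and apply this to face stabilizers. Most of their polyhedra turn out to be doubles of more symmetric ones.

We show that a group with at most d flag orbits always has index at most two in a group of Wythoff type, up to duality (Theorem 10). The odd-order argument is then used to make the induction work, and to pass from combinatorics to geometry.

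We use the language of Delaney–Dress symbols, also called symmetry type graphs. Lemma 4 is Dress's principle that such a symbol determines a simply connected complex. Lemma 6(a) is the classical argument of Coxeter; see [3] for manifolds and [5] for two-orbit polytopes.

## 2. Flag orbits

A *pair* (P,G) consists of a convex d-polytope P and a subgroup G of Aut P. For a flag Φ = (F₀,…,F_{d−1}), let Φ^i be the flag that differs from Φ only in F_i. Write Φ^{ij} = (Φ^i)^j, and similarly for longer words. The *flag graph* joins Φ to Φ^i by an edge of colour i. It is connected, and G acts freely on the flags.

Let X be the set of G-orbits of flags, and k = |X|. The map Φ ↦ Φ^i induces a permutation r_i of X with r_i² = 1. Together the r_i act transitively.

For 1 ≤ i ≤ d−1, let m_i(Φ) ≥ 3 be the number of sides of the polygon F_{i+1}/F_{i−2}, where F_{−1} = ∅ and F_d = P. We regard m_i as a function on X. Duality reverses the order of the colours. We use the following standard facts.

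**(F1)** r_i and r_j commute if |i−j| ≥ 2. The permutation (r_{i−1}r_i)^{m_i(x)} fixes x. The permutation r_j preserves m_i unless j = i−2 or j = i+1.

**(F2)** An orbit of ⟨r_a,…,r_b⟩ is itself the set of flag orbits of a pair. This pair is the section F_{b+1}/F_{a−1}, with the subgroup fixing all F_j for j ∉ [a,b].

**(F3)** Let O be an orbit of ⟨r_{i−1},r_i,r_{i+1}⟩ whose section has e flags. By Euler's formula, the mean of 1/m_i + 1/m_{i+1} − 1/2 over O is 4/e > 0. In particular, m_i and m_{i+1} are not both even throughout O.

**(F4)** A permutation that commutes with a transitive group and has a fixed point is the identity.

**(F5)** A subgroup of index two contains every element of odd order. An automorphism taking Φ to Φ^{i−1,i} has order m_i(Φ).

Filling in all two-coloured cycles of the flag graph gives a simply connected complex. For d ≥ 3 it is the 2-skeleton of the complex dual to the barycentric subdivision of the sphere ∂P. For d ≤ 2 the claim is clear.

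A *deck involution* is a permutation of X of order two that commutes with every r_i and preserves every m_i. It has no fixed points, by (F4).

**Lemma 4.** (a) If m_i(Φ^w) = m_i(Ψ^w) for all i and all words w, then some automorphism takes Φ to Ψ.

(b) If z is a deck involution, then G has index two in a group of automorphisms whose set of flag orbits is X/z.

*Proof.* (a) Any closed walk at Φ can be reduced to the trivial walk by inserting and deleting backtracks and two-coloured cycles. The same moves are valid starting from Ψ, and conversely. So Φ^w ↦ Ψ^w is a well-defined automorphism of the coloured flag graph, and hence of P.

(b) By (a), some automorphism induces z on X. Take the group of all automorphisms that induce 1 or z. ∎

Call a pair **left-good** if r₀ commutes with r₁ and preserves m₂. Equivalently, r₀ is the identity or a deck involution. In that case G has index at most two in a group Ĝ with flag orbit set X/r₀, and r₀ = 1 for (P,Ĝ). Note that r₀ = r₁ implies left-good.

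Dually, a pair is **right-good** if r_{d−1} commutes with r_{d−2} and preserves m_{d−2}. It is **good** if it is left-good or right-good.

**Lemma 5.** If P is combinatorially regular, d ≥ 3, and G contains all automorphisms of odd order, then (P,G) is left-good and right-good.

*Proof.* The m_i are constant, and m₁ = 3 or m₂ = 3 by (F3). By (F5), r₀ = r₁ or r₁ = r₂. In both cases r₀ commutes with r₁. The other assertion is dual. ∎

## 3. Reflections

An edge {Φ,Φ^i} of the flag graph is a *mirror edge* if Φ^i = sΦ for some s ∈ G. This s is an involution, called the *reflection* in that edge.

Fix a connected component C of the graph obtained by deleting all mirror edges. Let S be the set of reflections in the mirror edges that meet C. Let W = ⟨S⟩, and let Ω be the stabilizer of C in G.

**Lemma 6.** (a) (W,S) is a finite Coxeter system. Every flag is uniquely wΦ with w ∈ W and Φ ∈ C. The group W contains every reflection, and G = W ⋊ Ω.

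(b) If F is a face of a flag in C, its stabilizer in W is generated by a subset S_F of S with |S_F| ≤ d−1.

(c) |S| ≤ d.

*Proof.* (a) Let W̃ be the abstract Coxeter group on S in which each product st has the same order as in G. Define a coloured graph on W̃ × C. Put (w,Φ)^i = (ws,Φ) if {Φ,Φ^i} is a mirror edge with reflection s, and (w,Φ)^i = (w,Φ^i) otherwise. This graph is connected, and it covers the flag graph by (w,Φ) ↦ wΦ.

Consider a two-coloured cycle through a flag of C. If it has no mirror edge, it lifts to a closed cycle. Otherwise, let A be the arc through that flag between consecutive mirror edges, and let s,t be their reflections. The arcs A, sA, stA, … make up the cycle. No nontrivial element of ⟨s,t⟩ preserves A, since it would fix a flag or flip an edge of A. So the number of arcs is twice the order of st, and again the cycle lifts to a closed cycle.

By equivariance, all lifts of two-coloured cycles are closed. By simple connectivity, the covering is an isomorphism. This gives the first two assertions. The components left after deleting mirror edges are then exactly the sets wC, which gives the rest.

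(b), (c) We use induction on d, the cases d ≤ 1 being clear. Let F be the i-face of Φ ∈ C. Let C_F be the set of flags reached from Φ by non-mirror edges of colours other than i. Let S_F be the set of reflections in the mirror edges of these colours that meet C_F.

The set ⟨S_F⟩C_F is closed under j-adjacency for j ≠ i, so it consists of all flags through F. By (a), the stabilizer of F in W is ⟨S_F⟩.

Colours below i commute with colours above i. Hence C_F is the product of the analogous components for the two pairs on F and P/F given by (F2), and S_F is the union of their sets of reflections. By induction, |S_F| ≤ i + (d−1−i) = d−1.

Now suppose |S| ≥ d+1, and let h be a product of d+1 distinct elements of S. Reflections reverse the orientation of the subdivided sphere ∂P. So h has Lefschetz number 1 + (−1)^{d−1}(−1)^{d+1} = 2, and it fixes a nonempty proper face. By (b), h is conjugate into a subgroup generated by at most d−1 elements of S. Thus h−1 has rank at most d−1 in the standard reflection representation of W. But for a product of reflections in d+1 independent roots this rank is d+1, a contradiction. ∎

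Recall that the diagram of a finite Coxeter group is a forest. Each component is a path or has type D or E.

**Lemma 7.** If r_l = 1 for some l, then r₀ = 1 or r_{d−1} = 1.

*Proof.* Otherwise, take a maximal interval [i,j] of colours acting trivially, with 1 ≤ i ≤ j ≤ d−2. The groups A = ⟨r₀,…,r_{i−1}⟩ and B = ⟨r_{j+1},…,r_{d−1}⟩ commute, and AB is transitive. So every A-orbit meets every B-orbit.

The points moved by r_{i−1} form a nonempty B-invariant set, and those moved by r_{j+1} form a nonempty A-invariant set. Hence some x is moved by both.

If i = j, then m_i and m_{i+1} are even throughout the ⟨r_{i−1},r_i,r_{i+1}⟩-orbit of x, contrary to (F3).

If i < j, take a flag Φ in the orbit x. The flags Φ, Φ^{i−1}, Φ^{j+1}, Φ^{i−1,j+1} lie in one component C. Let s_i,…,s_j be the reflections of colours i,…,j at Φ. Crossing colour i−1 replaces s_i by some s_i′ ≠ s_i and keeps the others. Crossing colour j+1 replaces s_j by some s_j′ ≠ s_j and keeps the others.

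At each of the four flags these reflections are distinct, and consecutive ones have a product of order at least 3. If j = i+1, the diagram therefore contains a 4-cycle. If j > i+1, it contains a node of degree at least four, or two branch nodes in one component. Each is impossible. ∎

## 4. Pairs with r₀ = 1

We recall Wythoff's construction [7]. Let (W,S) be a finite Coxeter system acting on ℝ^{|S|}. Let v′ be a point of the closed fundamental chamber. Call the nodes of the diagram that move v′ *ringed*, and put Q = conv(Wv′).

For every J ⊆ S, the set ⟨J⟩v′ is the vertex set of a face of Q. We have dim Q = |S| exactly when every component has a ringed node. In that case the W-orbits of flags correspond to the *admissible orderings* of S, those in which every unringed node comes after at least one of its neighbours. The first i nodes of the ordering generate the i-face of the flag.

**Lemma 8.** Let (P,G) be a pair with r₀ = 1, d ≥ 4 and k ≤ d. Then P is isomorphic to a polytope Q in the table with all edges equal, and G acts on Q by isometries. The value of k is the one listed in a row containing Q, with these additional possibilities: k = 2 with Q regular, and k = 6 with Q the 6-cube or 1₂₂. Moreover:

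(i) If k ≤ d−1, then G is transitive on edges.

(ii) If k ≤ d−2, then G acts irreducibly on the space of Q. Either k ≤ 2 and Q is regular, or k ≥ 3, r₁ = 1 and m₁ ≡ 3.

*Proof.* **Realization.** All edges of colour 0 are mirror edges, so all flags of C have the same vertex v. By Lemma 6 and its proof, W is vertex-transitive and the stabilizer of v is ⟨S_v⟩. Also, a face F of a flag in C has vertex set ⟨S_F⟩v.

Choose v′ on the mirrors of S_v and at distance 1 from the other walls of the chamber. The bijection wv ↦ wv′ embeds the face poset of P in that of Q. So d ≤ dim Q ≤ |S| ≤ d. The embedding therefore preserves flags and their adjacency, and it is onto because the flag graph of Q is connected.

The group Ω permutes S by conjugation, preserving the diagram and the rings. The corresponding isometries of Q make the isomorphism G-equivariant. In particular, Ω acts faithfully on S.

No element of Ω acts on S as a transposition. Such an element would be a hyperplane reflection of Q, so it would exchange two adjacent flags and lie in W. Finally,

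k = N/|Ω|,

where N is the number of admissible orderings.

**Disconnected diagrams.** An ordering partitions the positions 1,…,d according to the components. This unordered partition is unchanged by Ω, and all partitions with the given block sizes occur equally often. So their number divides k.

The subgroups of index at most d in S_d are S_d, A_d, the point stabilizers, the dihedral groups of order 8 in S₄, and the transitive copies of PGL₂(5) in S₆. Of these, only A_d and PGL₂(5) contain no transposition. Applying this to the stabilizer of a partition leaves three patterns of block sizes.

- (d−1,1). Then k = d and Q is a prism over a regular polytope.
- (2,2). Then k = 3, Ω is transitive on the ringed nodes, and Q is a product of congruent regular polygons.
- (1,…,1). Then Ω has index k in S_d, so it is A_d or PGL₂(5). It is transitive on the nodes, Q is a cube, and k = 2 or k = d = 6.

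**Connected diagrams.** Here Ω is trivial, except that it may have order 2 for A_d, F₄ and E₆, or order 3 for D₄. Let N_u be the value of N when u is the only ringed node.

- For the j-th node of a path, N_u = binom(d−1, j−1).
- For a branched diagram, regard u as lying on one arm, possibly at the branch node, with t nodes beyond it. If the other two arms have lengths a and b, then N_u = binom(d−1,t)·binom(a+b,a).

*One ring, on a path.* An end node gives a regular polytope, with k = 1. Its neighbour gives a rectified one, with k = d−1. Any other node has N ≥ binom(d−1,2) > d, so it must be the middle node of A_d, with |Ω| = 2. Then N ≤ 2d forces d = 5, which gives the birectified simplex.

*One ring, on a branched diagram.* The leaves give these values of N:

| D_d | E₆ | E₇ | E₈ |
|---|---|---|---|
| 2, d−2 | 3, 6 | 3, 4, 10 | 3, 5, 15 |

The cases with k ≤ d are the cross-polytope, the demicube, 2₂₁, 1₂₂ (with |Ω| = 1 or 2), 3₂₁, 2₃₁, 4₂₁ and 2₄₁. A non-leaf has N ≥ 2(d−1), so Ω ≠ 1 and the node is the branch node of E₆ or D₄. The first gives k = 15. The second gives the 24-cell, with k = 2.

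*Several rings.* We have N ≥ ΣN_u, summed over the ringed nodes. Orderings that begin with two non-adjacent ringed nodes are not counted in this sum.

If two leaves u,u′ are ringed, then N > dN′, where N′ is N_u for the diagram with u′ deleted. Indeed, u′ can be inserted anywhere in those N′ orderings, and there is also an admissible ordering that ends with u.

- Let Ω = 1. At most one leaf is ringed, and every non-leaf has N_u ≥ d−1. So the rings are an end of a path and its neighbour. This gives a truncated regular polytope, with k = d.
- Let the diagram be a path, with |Ω| = 2, so that N ≤ 2d. If the ends are ringed, then N ≥ 2^{d−1}, strictly so if there are further rings. This leaves the runcinated polytopes with d = 4. Otherwise two interior nodes j and d+1−j are ringed, with j < d+1−j. For d = 4 we get the bitruncated polytopes. For d ≥ 5 we get N ≥ 2(d−1)+4 if j = 2, and N ≥ 2·binom(d−1,2) if j ≥ 3. Both exceed 2d.
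- For E₆ with |Ω| = 2 we need N ≤ 12. A non-leaf has N_u ≥ 15, and the ends of the two long arms give N > 6·2.
- For D₄ with |Ω| = 3, all leaves are ringed. So N ≥ 18 > 12.

This completes the list. Whenever k ≤ d−1, the group Ω is transitive on the ringed nodes, which gives (i).

Suppose k ≤ d−2. Then the diagram is connected, or Q is a cube with Ω = A_d, so G is irreducible. If k ≥ 3, the diagram is simply laced and has one ring. So all 2-faces are triangles. Also all flags of C contain the same edge of P, so r₁ = 1. This gives (ii). ∎

**Lemma 9 (descent to index two).** Let (P,G) be left-good, with d ≥ 4 and k ≤ d−1. If H has index two in G, then (P,H) is left-good. The dual statement also holds.

*Proof.* The condition m₂(Φ⁰) = m₂(Φ) does not depend on the group. We need only show that r₀ and r₁ commute for H.

Suppose r₀ = 1 for G. The reflection taking Φ to Φ⁰ depends only on the edge F₁ of Φ. By Lemma 8(i), these reflections are conjugate in G. If all lie in H, then r₀ = 1 for H. Otherwise none does. Then r₀ exchanges the two H-orbits in each G-orbit, and so commutes with r₁.

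Suppose r₀ ≠ 1 for G. Then Ĝ has k/2 ≤ d−2 flag orbits, so Lemma 8(ii) applies to it. In its first alternative, H contains all odd-order automorphisms of P by (F5), and Lemma 5 applies. In its second, Ĝ contains for each flag Φ an element of order 3 taking Φ to Φ^{01}. This element lies in H, so r₀ = r₁ for H. ∎

## 5. The structure theorem

**Theorem 10.** Every pair with d ≥ 4 and k ≤ d is good.

*Proof.* We use induction on d. Suppose (P,G) is not good. By Lemma 7, every r_i is nontrivial. Also r₀ ≠ r₁ and r_{d−2} ≠ r_{d−1}.

### Dimensions 4 and 5

Clearly k ≥ 3. If r₀ = r_{d−1}, this permutation commutes with every r_i, and so has no fixed point. This excludes k = 3, because commuting involutions of S₃ are equal and have a fixed point.

**Case k = d = 5.** Suppose r₀ = (12)(34). Then r₂, r₃, r₄ fix 5, so r₁ moves 5, say to 1. Since r₃ and r₄ commute with r₀ and r₁, they fix 5, 1 and 2. So r₃ = r₄, a contradiction.

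Thus r₀ is a transposition, and dually so is r₄. They are distinct and commute, say r₀ = (12) and r₄ = (45). Only r₁ can fail to preserve {1,2}, so it does fail, and it preserves {4,5}. Hence r₁(3) ∈ {1,2}. Dually, r₃(3) ∈ {4,5}. Then r₃r₁(3) ∈ {1,2} and r₁r₃(3) ∈ {4,5}, contrary to (F1).

**Case k = 4.** Let K be the normal four-group of S₄. Suppose r₀ = (12). Then r₂,…,r_{d−1} lie in ⟨(12),(34)⟩, and r₁ does not preserve {1,2}. Those r_i with i ≥ 3 commute with r₁, so they equal (12)(34). It follows that r₁ exchanges {1,2} and {3,4}.

For d = 5 this gives r₃ = r₄, a contradiction. For d = 4, r₂ must be a transposition. Then ⟨r₁,r₂⟩ is transitive, m₂ is constant, and the pair is right-good. Hence r₀ ∈ K, and dually r_{d−1} ∈ K.

*Let d = 5.* If r₀ = r₄, the pair is left-good by (F1). So r₀ and r₄ generate K, and r₂ ∈ K. By duality we may assume r₂ ≠ r₄. Then m₂ is invariant under ⟨r₂,r₄⟩ = K, so it is constant.

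Thus r₁ does not commute with r₀, and it is a transposition commuting with r₄. Now r₀r₁ and r₁r₂ are 4-cycles. So m₁ and m₂ are everywhere even, contrary to (F3).

*Let d = 4.* Suppose first that r₀ and r₃ both commute with every r_i. Then neither preserves m₂. So the normal subgroup ⟨r₁,r₂⟩ is intransitive. It has two orbits of size two, exchanged by r₀, and this forces r₁ = r₂. This common value z is a deck involution. On X/z we have r₁ = 1, while r₀ and r₃ remain nontrivial because they change m₂. This contradicts Lemma 7.

By duality we may now assume that r₁ does not commute with r₀. Then r₁ is a transposition commuting with r₃. If r₂ ∈ K, then r₁r₂ is a 4-cycle, m₂ is constant, and the pair is right-good. So r₂ is a transposition, and after relabelling

r₀ = (12)(34), r₁ = (13), r₂ = (12), r₃ = (13)(24).

Here m₁ is a constant multiple of 4, and m₂ is a constant multiple of 3 on {1,2,3}. By (F3), 4/m₁ + 3/m₂(1) + 1/m₂(4) > 2. Hence m₁ = 4 and m₂(1) = 3.

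For a flag Φ ∈ C in orbit 4, let β(Φ), γ(Φ) ∈ S be its reflections of colours 1 and 2. They are adjacent in the diagram. The walks 0123 and 0103 from Φ use no mirror edges and end in orbit 4. The relations given by m₂(3) = 3 and m₁ = 4 yield

γ(Φ) = β(Φ^{0123}) and β(Φ) = β(Φ^{0103}).

Moreover γ(Φ) ≠ γ(Φ^{0103}). Otherwise γ(Φ) would fix two different edges of the 2-face of Φ, although it moves that 2-face.

So every node of the form β(Φ) has two distinct neighbours of the same form. The diagram contains a cycle, a contradiction.

### Dimensions d ≥ 6

Put n = d−2 ≥ 4. Call the orbits of ⟨r₂,…,r_{d−1}⟩ *blocks*. By (F2), each block is the flag orbit set of an n-dimensional pair.

**Step 1: every block O is good.** If |O| ≤ n, this is the induction hypothesis. Otherwise at most one point of X lies outside O. Since r₀ is nontrivial and permutes the blocks, it acts on O as a deck involution. The pair O/r₀ has at most d/2 ≤ n−1 flag orbits. It is good by induction, so O is good by Lemma 9.

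**Step 2: every block is left-good and not right-good.** Call x ∈ X *bad* if

r_{d−1}r_{d−2}x ≠ r_{d−2}r_{d−1}x or m_{d−2}(r_{d−1}x) ≠ m_{d−2}(x).

Put B = ⟨r₃,…,r_{d−1}⟩. Let Y be the union of the B-orbits that contain a bad point. It is nonempty. It is invariant under r₀ and r₁, because they commute with B and preserve m_{d−2}.

A block meeting Y is not right-good, so it is left-good by Step 1. On such a block r₂ also commutes with B and preserves m_{d−2}. Hence Y is invariant under r₂ too, and Y = X. This proves Step 2. In particular, r₂ commutes with B on all of X.

**Step 3: |O/r₂| ≥ 3 for every block O.** Otherwise Lemma 8(ii) shows that the section of O is combinatorially regular. Its group is then reached from the full automorphism group by at most two steps of index two. By (F5) and Lemma 5, O is right-good, contrary to Step 2.

Since r₂ ≠ 1, some block now has at least six points.

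**Step 4: d ≥ 7.** If r₂ is nontrivial on a block O, then |O/r₂| ≤ ⌊d/2⌋ ≤ n−2. If it is trivial on O, then |O| ≤ d−6 ≤ n−2. By Lemma 8(ii) and Step 3, m₃ ≡ 3. Since r₂ and r₃ commute, this gives r₂ = r₃.

By (F1), this common value z is a deck involution of X. On X/z we have r₂ = 1, so that pair is good by Lemma 7. It has at most d/2 flag orbits. By Lemma 9, (P,G) is good, a contradiction.

**Step 5: d = 6.** Now X is a single block of six points. The group B acts as S₃ on the three points of X/r₂, and it commutes with A = ⟨r₀,r₁,r₂⟩.

If B were intransitive on X, it would have two orbits of size three, inducing S₃ on each. Its centralizer would then have order at most two, forcing r₀ = r₁. So B is transitive and A acts freely. As r₀ ≠ r₁, the group A is a regular S₃, and hence so is B.

Commuting involutions in S₃ are equal, so r₀ = r₂ ≠ r₁ and r₃ = r₅ ≠ r₄. Therefore m₁, m₂, m₄, m₅ are constant multiples of 3. By (F3), all equal 3.

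The section E with colours 2,…,5 is thus a simple 4-polytope, and Lemma 8 applies to X/r₂ with k = 3. Rectified regular 4-polytopes are not simple. So E is a product {p}×{p}, a bitruncated simplex, or a bitruncated 24-cell. Each of its facets has e = 12p, 72 or 144 flags, respectively.

Both ⟨r₁,r₂,r₃⟩ and ⟨r₂,r₃,r₄⟩ are transitive, and m₂ = m₄. By (F3), the sections with colours 1,2,3 also have e flags.

Let V be a vertex figure of P. Let L and L_E be the numbers of flags of V and E. Counting the flags through each face of V gives

f₀ = L/L_E, f₁ = L/48, f₂ = L/36, f₃ = L/(2e).

Euler's formula f₀−f₁+f₂−f₃+f₄ = 2, with f₄ > 2, gives

1/L_E + 1/144 < 1/(2e).

So e < 72 and E = {p}×{p}. Then L_E = 24p², and the inequality becomes p²+6 < 6p. Thus p = 3 or 4.

If p = 4, the m_i of V are constant. By Lemmas 4(a) and 6(a), Aut V is the Coxeter group [3,4,3,3]. This is impossible, because that group is infinite.

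If p = 3, let M be a facet of V. The facets of M are simplicial with 36 flags, so they are triangular bipyramids. Its vertex figures are simple with 36 flags, so they are triangular prisms. We show that no such 4-polytope exists.

Identify the six neighbours of a vertex u of M with the vertices of the prism. Edges of the prism join adjacent vertices of M. Each square comes from a bipyramid with u on its equator. One diagonal of the square is an edge of M, and the other is the non-adjacent pair of apexes.

So there are exactly three non-adjacent pairs among the neighbours of u, one in each square. Also, any two non-adjacent vertices with a common neighbour are the apexes of a facet containing that neighbour. This facet is the smallest face containing both vertices, so it is unique. Hence the two vertices have exactly three common neighbours.

Take one of the three pairs. Its common neighbours are u and the other two vertices of its square. So each of the two remaining vertices of the prism is non-adjacent to a member of the pair. It follows that the three pairs meet pairwise. Each joins the two triangles of the prism, so they cannot form a triangle, and they must share a vertex. But no vertex of a prism lies in all three squares. This contradiction completes the proof. ∎

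## 6. Proofs of the main results

**Proof of Theorem 1.** The counts in Lemma 8 show that the listed polytopes have at most d flag orbits.

For (a), take G = Aut P. By Theorem 10 and duality, we may assume the pair is left-good. Since G is the full group, r₀ = 1. Now apply Lemma 8.

For (b), let G be the symmetry group, and put the centroid of P at the origin. Then G is also the group of linear isometries of the polar of P. Passing to the polar if necessary, we may assume (P,G) is left-good.

Suppose r₀ ≠ 1. Then Ĝ has at most d/2 ≤ d−2 flag orbits. Let Q be its model from Lemma 8. The 2-faces of Q are inscribed and equilateral, hence regular. We claim that the 2-faces of P are regular too. We use Lemma 8(ii) and (F5).

- If P is not a combinatorial cube, then m₁ is odd. For every flag Φ, the group G contains the element taking Φ to Φ^{01}. It rotates the 2-face of Φ by one step, so that face is regular.
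- If P is a combinatorial cube, G contains the elements of order 3 taking Φ to Φ^{12}. So in each 3-face, the three edges at any vertex are equal, and so are the three angles. The 3-face is therefore a parallelepiped with rhombic faces. Adjacent vertices have supplementary angles, and opposite vertices have equal angles. Opposite vertices are three edges apart, so all angles are right angles.

By connectivity, all edges of P have the same length. Cauchy's rigidity theorem says that an isomorphism of convex polytopes of dimension at least 3 which is a congruence on every facet is a congruence. Applying it to faces of increasing dimension, we see that the isomorphism P → Q is a similarity.

So Ĝ acts irreducibly on P by isometries. Its nontrivial normal subgroup G fixes only the centre of P, so this centre is the origin. Hence Ĝ ⊆ G, a contradiction.

Thus r₀ = 1. Each s ∈ S is a linear isometry fixing the centroids of a chain of d−1 faces. These centroids are linearly independent, so s is a hyperplane reflection. The cones over the barycentric simplices of C form a chamber of W, and P = conv(Wv).

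The vertex v lies on exactly the unringed mirrors, and it is equidistant from mirrors in the same Ω-orbit. In the enumeration of Lemma 8, Ω is transitive on the ringed nodes except in the last row of the table, where it has two orbits on them. So P is similar to a polytope in the table. ∎

**Proof of Corollary 2.** The proof above shows more precisely that if c(P) or g(P) lies in [2,d] and d ≥ 4, then it is one of the values k ≥ 3 in Lemma 8. For d ≥ 9 these are d−2, d−1 and d, and only the demicube gives d−2. For d = 8 they are 3, 5, 6, 7 and 8. This gives all the bounds.

For sharpness, consider the rectified 4-simplex, the demicubes with d ≥ 5, and 2₂₁, 3₂₁, 4₂₁, 2₃₁, 2₄₁. Each has two non-isomorphic kinds of facets, so c > 1. Since c divides g and g divides the listed k, the bounds force c = g = k. The only case needing comment is the 8-demicube, where c ≠ 3 because it is neither 4₂₁ nor its dual. Finally, the cuboctahedron has c = g = 2. ∎

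**Proof of Corollary 3.** Suppose the tiling has at most n−2 flag orbits. The sum of g(T) over representatives T of the tile orbits is then at most n−2. By Corollary 2, either all tiles are regular, or all are congruent demicubes, or all are congruent polars of a demicube. The dihedral angles around each (n−2)-face must sum to 360°.

At a ridge that is a simplex, a demicube has dihedral angle arccos(−1/√n), strictly between 90° and 120°. Its polar has dihedral angle arccos(−(n−4)/n), strictly between 120° and 180°. Neither divides 360°, so all tiles are regular.

A cube can share a facet only with another cube, and this gives the cubic tiling. Otherwise the tiles are simplices and cross-polytopes. For n ≥ 9 their dihedral angles are

α = arccos(1/n) ∈ (83°, 90°) and β = arccos(−(n−2)/n) ∈ (141°, 180°).

We have

4α < 360° < 5α, 2α+β < 360° < 3α+β, 2β < 360° < α+2β < 3β.

So no sum of these angles equals 360°.

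For sharpness, take the alternated cubic tiling. It has one orbit of demicubes, contributing n−2 flag orbits, and one orbit of cross-polytopes, contributing one. ∎
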